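# A necessary and sufficient condition for the Harnack inequality for forward–backward parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mu(x)u_t-\operatorname{div}A(x,t,u,Du)=F$ with Muckenhoupt weights and a measurable coefficient $\mu$ of arbitrary sign. We give a non-cancellation condition on $\mu$ that is necessary and sufficient for the scale-invariant Harnack inequality, and also for the scale-invariant Hölder estimate. The sets $\{\mu>0\}$ and $\{\mu<0\}$ may both have empty interior. On balls where both signs occur, the Harnack inequality has no waiting time. The estimates also hold for parabolic quasiminimizers. At the boundary of an elliptic region $\{\mu=0\}$ we show that the Harnack inequality fails, and we prove a substitute.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$ be open and let $I$ be an open interval. We consider
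$$\mu(x)\,u_t-\operatorname{div}A(x,t,u,Du)=F(x,t,u,Du)\quad\text{in }\Omega\times I,\tag{1.1}$$
where
$$A(x,t,u,\xi)\cdot\xi\ge\lambda(x)|\xi|^2,\qquad |A|\le L\lambda(x)|\xi|,\qquad |F|\le M\lambda(x)|\xi|.$$
The model equation is
$$\mu\,u_t=\operatorname{div}(\lambda Du).\tag{1.2}$$

For a function $\omega$ we write $\omega(E)=\int_E\omega\,dx$. Suprema, infima and oscillations are essential ones. We always assume the following.

**(W)** There are Muckenhoupt weights $\lambda\in A_2$ and $w\in A_\infty$ with $|\mu|\le w$. For some $q>2$ and $K>0$, all concentric balls $B_\rho\subset B_r$ satisfy
$$\frac\rho r\Big(\frac{w(B_\rho)}{w(B_r)}\Big)^{1/q}\le K\Big(\frac{\lambda(B_\rho)}{\lambda(B_r)}\Big)^{1/2}.$$

For $w=|\mu|+\lambda 1_{\{\mu=0\}}$ these are the hypotheses (H.1)–(H.3) of Paronetto [P1].

We write $H^1$ for the Sobolev space with squared norm $\int\lambda(f^2+|Df|^2)$. All functions $u$ belong to $L^2_{\rm loc}(I;H^1_{\rm loc}(\Omega))$, and solutions are weak solutions. The time scale of a ball $B$ of radius $r$, and the cylinders centred at $z=(x,t)$, are
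$$T(B)=r^2\frac{w(B)}{\lambda(B)},\qquad Q_r(z)=B_r(x)\times\big(t-T(B_r(x)),\,t+T(B_r(x))\big).$$

### 1.2. Previous results

For $\mu>0$ the Harnack inequality is classical. See [M, CS, GW] for solutions and [D, GV] for De Giorgi classes.

For sign-changing $\mu$, the most general statement I know is [P1, Theorems 7.1 and 7.2]. Let $\Omega_\pm=\{\pm\mu>0\}$ and $\Omega_0=\{\mu=0\}$. Besides (W), that paper assumes:

- each of $\Omega_+,\Omega_-,\Omega_0$ is a finite union of domains;
- $\mu_+$, $\mu_-$ and $\lambda1_{\Omega_0}$ are each doubling up to the interface;
- the measure of the $\varepsilon$-neighbourhood of the interface tends to zero with $\varepsilon$.

It states that for $x_0\in\overline{\Omega_\pm}$, $B=B_r(x_0)$, $\vartheta\in(0,1]$ and $u\ge0$ in a De Giorgi class,
$$u(x_0,t_0)\le C\inf_{B\cap\Omega_\pm}u\big(\cdot\,,t_0\pm\vartheta T(B)\big).\tag{1.3}$$
Here $C$ depends only on $\vartheta$ and on the structure, weight and doubling constants. Section 8 shows that (1.3) is false in this generality, even for solutions of (1.2). An improvement must therefore also find the correct hypothesis.

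Later, [P2] treated local boundedness for $\mu(x,t)\in\{-1,0,1\}$. The paper [P3] states an analogue of (1.3), and Hölder continuity up to the interface, for bounded $\mu(x,t)\ge0$.

Hypoelliptic methods apply to regular $\mu$.

- Hamel and Zlatoš [HZ] proved a Harnack inequality without waiting time for $\mu u_t=\Delta u$, allowing a bounded zero-order term. They require $\mu$ to be smooth, to change sign, and to satisfy Hörmander's condition.
- For rough uniformly elliptic diffusion, the case $\mu=x_1$ follows from the kinetic Harnack inequality of [GIMV].
- Zhu [Z] proved local boundedness for nondegenerate transport coefficients in $L^\infty\cap H^1$, and Hölder continuity for $C^1$ coefficients with invertible derivative.

We keep $\mu$ independent of time, as in [P1]. For measurable $\mu(x,t)$ the Harnack inequality fails even when $\mu$ lies between two positive constants [ChS].

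### 1.3. New results

Let $0<\delta\le1$. A ball $B$ is **$\delta$-positive** if it contains a ball $B'$ with $\mu(B')\ge\delta\,w(B)$. It is **$\delta$-negative** if it contains a ball $B'$ with $\mu(B')\le-\delta\,w(B)$. It is **$\delta$-signed** if at least one of these holds. The function $\mu$ may change sign inside $B'$. Our condition is:

**(N)** Every ball $B\Subset\Omega$ is $\delta$-signed.

We say that $u\in DG^\pm(\gamma)$ if the following holds for every $k\in\mathbb R$, with $v=(u-k)_\pm$, and all concentric balls $B_r\Subset B_R\Subset\Omega$. There is a function $\psi(x)$ with $1_{B_r}\le\psi\le1_{B_R}$ such that, for all $t_1<t_2$ outside a null set,
$$\Big[\int\mu\psi v^2dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{B_r}\lambda|Dv|^2\le\gamma\int_{t_1}^{t_2}\!\Big(\int_{B_R\setminus B_r}\lambda|Dv|^2+\int_{B_R}\frac{\lambda v^2}{(R-r)^2}\Big).\tag{1.4}$$
Put $DG=DG^+\cap DG^-$.

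This class differs from the one in [P1], which is defined through neighbourhoods of the interface. By Lemma 1 it contains the functions for which that class was designed: solutions of (1.1) and parabolic quasiminimizers.

Below, $J$ is a bounded open interval and $J_1,J_2\subset J$ are compact intervals of positive length. We write $J_1<J_2$ if $\max J_1<\min J_2$. Given $B$ and $t_0$, we put $\hat J=t_0+T(B)J$, and likewise for $J_1,J_2$.

Constants depend only on $n,\delta,\gamma$, the constants in (W), and the intervals $J,J_1,J_2$ when these occur. For solutions, $\gamma$ is replaced by $L$ and, if $M>0$, by a bound for $M\operatorname{diam}\Omega$. The estimates are local, so $\Omega$ may be replaced by the largest ball involved.

**Theorem A.** *Assume (W) and (N), and let $u\in DG(\gamma)$.*

*(1) The function $u$ is locally Hölder continuous. If $Q_r(z)\Subset\Omega\times I$ has base $B$ and $\rho\le r/C$, then*
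$$\operatorname*{osc}_{Q_\rho(z)}u\le C\Big(\frac\rho r\Big)^{\alpha}\bigg(\frac1{T(B)}\iint_{Q_r(z)}u^2\Big(\frac w{w(B)}+\frac\lambda{\lambda(B)}\Big)\bigg)^{1/2}.\tag{1.5}$$

*(2) Let $u\ge0$ in $2B\times\hat J\subset\Omega\times I$. Then*
$$\sup_{B\times\hat J_1}u\le C\inf_{B\times\hat J_2}u\tag{1.6}$$
*in each of the following cases:*

- *(a) $B$ is $\delta$-positive and $J_1<J_2$;*
- *(b) $B$ is $\delta$-negative and $J_2<J_1$;*
- *(c) $B$ is both $\delta$-positive and $\delta$-negative, and $J_1,J_2$ are arbitrary, for instance equal.*

**Theorem B.** *Assume (W).*

*(1) There are $c,\epsilon>0$, depending only on $n$ and (W), with the following property. If $B\Subset\Omega$ is not $\delta$-positive, then (1.2) has a solution*
$$u=\exp\big(-c\,\delta^{-\epsilon}\,t/T(B)\big)\,\phi(x)\quad\text{in }\tfrac12B\times\mathbb R,$$
*with $\phi$ between two positive constants.*

*(2) The following are equivalent.*

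- *(i) Condition (N) holds for some $\delta>0$.*
- *(ii) There is $C$ such that, for every ball with $2B\Subset\Omega$, at least one of the two choices $J_2=-J_1=\pm[1,2]$ makes (1.6) true for all nonnegative solutions of (1.2) in $2B\times\hat J$, where $J=(-3,3)$.*
- *(iii) There are $C,\alpha>0$ such that (1.5) holds for all cylinders $Q_r(z)\Subset\Omega\times\mathbb R$ and all solutions of (1.2) near $\overline{Q_r(z)}$.*

Compared with (1.3), Theorem A needs none of the three assumptions on the interface. It controls $u$ on the whole ball, across the interface, and in case (c) it removes the waiting time.

Suppose that $\mu\ne0$ a.e. and that (1.3) holds with a uniform constant for local solutions of (1.2). Apply (1.3), at a point near the centre of a given ball, to the solution in Theorem B(1) or its time reversal. It follows that, for some $\delta$, balls centred in $\overline{\Omega_+}$ are $\delta$-positive and balls centred in $\overline{\Omega_-}$ are $\delta$-negative. Thus **whenever the forward–backward inequality of [P1] is true, Theorem A applies and gives a stronger one.**

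**Examples satisfying (N).**

1. Let $w=|\mu|$, and suppose every ball of radius $r$ contains a ball of radius $cr$ on which $\mu$ has one sign. Then (N) follows from doubling. This covers Lipschitz interfaces and cusps of any order, including the exponential cusp excluded in [P1, §8].

2. Let $\mu$ be any nonzero polynomial, $w=|\mu|$ and $\lambda=1$. By equivalence of norms on polynomials of bounded degree, (W) and (N) hold with constants depending only on $n$ and the degree.

3. Let $\Omega=(0,1)$ and $w=\lambda=1$. Define a dyadic martingale by $f_0=0$ and $f_{k+1}=f_k\pm\frac12(1-|f_k|)$ on the two halves of each dyadic interval. Its limit $\mu$ satisfies $|\mu|=1$ a.e. Since $|f_k|<1$, *both signs occupy positive measure in every interval*. On one half of each dyadic interval the mean of $\mu$ has modulus at least $\frac12$, so (N) holds with $\delta=\frac1{16}$.

By Lebesgue differentiation, (N) forces $|\mu|\ge\delta w$ a.e. To allow elliptic regions, let $S\subset\Omega$ be relatively closed and assume:

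**(N$_S$)** $\mu=0$ a.e. in $\Omega\setminus S$, and every ball $B\Subset\Omega$ centred in $S$ is $\delta$-signed.

**Theorem C.** *Assume (W) and (N$_S$), and let $u$ solve (1.1).*

*(1) If $u\in L^\infty_{\rm loc}(I;L^2_{\rm loc}(\Omega,\lambda))$, then $u$ is locally bounded. If $z\in S\times I$, $u$ is bounded on $Q_r(z)\Subset\Omega\times I$, and $\rho\le r/C$, then*
$$\operatorname*{osc}_{Q_\rho(z)}u\le C(\rho/r)^\alpha\operatorname*{osc}_{Q_r(z)}u.\tag{1.7}$$

*(2) Let $u\ge0$ in $2B\times\hat J\subset\Omega\times I$, and assume (a) or (b) of Theorem A. For every ball $B'\subset B$ with $2B'\subset S$,*
$$\sup_{B'\times\hat J_1}u\le C\inf_{B\times\hat J_2}u,\tag{1.8}$$
*where $C$ also depends on the ratio of the radii. If $u$ is bounded, then, with a constant $\vartheta\in(0,1)$,*
$$\sup_{(B\cap S)\times\hat J_1}u\le C\Big(\inf_{B\times\hat J_2}u\Big)^{\vartheta}\Big(\sup_{2B\times\hat J}u\Big)^{1-\vartheta}.\tag{1.9}$$

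One cannot take $\vartheta=1$ in (1.9), even at a flat interface (Section 8). Theorem C is proved for solutions only, and I do not claim that (N$_S$) is necessary for it.

**Method.** The signed energy $\int\mu\psi v^2$ is never split into its positive and negative parts. On a $\delta$-positive ball it is coercive up to the Dirichlet integral, and this suffices to control the dependence on time. The idea is related to velocity averaging in [GIMV, Z]. The overall scheme of De Giorgi iteration and expansion of positivity is the classical one [D, GV].

## 2. Preliminaries

For $\omega\in\{w,\lambda\}$ and measurable $E\subset B$ we have [GR]
$$c\Big(\frac{|E|}{|B|}\Big)^{N}\le\frac{\omega(E)}{\omega(B)}\le C\Big(\frac{|E|}{|B|}\Big)^{1/N}.\tag{2.1}$$
Squaring the inequality in (W) gives $T(B_\rho)/T(B_r)\le K^2(w(B_\rho)/w(B_r))^{1-2/q}$. By (2.1) and doubling, there is $\beta\in(0,1]$ such that, after enlarging $N$, any balls $B'\subset B$ of radii $\rho\le r$ satisfy
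$$c(\rho/r)^N\le T(B')/T(B)\le C(\rho/r)^\beta.\tag{2.2}$$

The weighted Poincaré inequalities of [CW, FKS] give
$$\int_B|f-f_B|^2\Big(\frac w{w(B)}+\frac\lambda{\lambda(B)}\Big)\le\frac{Cr^2}{\lambda(B)}\int_B\lambda|Df|^2.\tag{2.3}$$
Here $f_B$ is the Lebesgue mean. It may be omitted if $f\in H^1_0(B)$, or if $f$ vanishes on half of the $\lambda$-measure of $B$.

We use two standard iteration lemmas [G, Lemmas 6.1 and 7.1].

- **(It1)** Let $\Phi\ge0$ be bounded on $[0,1]$ and $\theta\in(0,1)$. If $\Phi(s)\le\theta\Phi(s')+X(s'-s)^{-p}$ for all $s<s'$, then $\Phi(0)\le C(\theta,p)X$.
- **(It2)** If $0\le Y_{j+1}\le b^{j+1}Y_j^{1+\epsilon}$ and $Y_0$ is small in terms of $b$ and $\epsilon>0$, then $Y_j\to0$.

**Normalisation.** Given $B=B_r(x_0)$, substitute $x=x_0+ry$ and $t=t_0+T(B)s$. Multiply $\mu$ and $w$ by $r^n/w(B)$, and $\lambda$ by $r^n/\lambda(B)$. This preserves (W), $\delta$, $\gamma$ and $L$, and replaces $M$ by $Mr$. The ball becomes $B_1$, with $w(B_1)=\lambda(B_1)=T(B_1)=1$. We then call $B_1$ *normalised* and put
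$$\nu=|\mu|+\lambda .$$
The substitution $(t,\mu)\mapsto(-t,-\mu)$ preserves $DG^\pm$ and exchanges positive and negative balls.

A *quasiminimizer* with constants $\mathcal Q\ge1$ and $M\ge0$ is a function $u$ such that, for all $\phi\in C_c^1(\Omega\times I)$,
$$-\iint\mu u\phi_t+\frac12\iint_{\operatorname{supp}\phi}\lambda|Du|^2\le\frac{\mathcal Q}2\iint_{\operatorname{supp}\phi}\lambda|D(u-\phi)|^2+M^2\iint\lambda\phi^2.\tag{2.4}$$
For $M=0$ this is the inequality used in [Wi, P1].

**Lemma 1.** *Solutions of (1.1) satisfy (2.4) with $\mathcal Q=2L^2$. Quasiminimizers belong to $DG(\gamma)$ with $\gamma=2\mathcal Q+2(M\operatorname{diam}\Omega)^2$. Subsolutions belong to $DG^+$, and supersolutions to $DG^-$.*

*Proof.* The first claim follows from
$$A\cdot D\phi\ge\tfrac34\lambda|Du|^2-L^2\lambda|D(u-\phi)|^2,\qquad |F\phi|\le\tfrac14\lambda|Du|^2+M^2\lambda\phi^2 .$$

For the second, apply (2.4) to time translates of $\phi$ and average, as in [MS]. With a subscript $h$ denoting mollification in time, we get
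$$\iint\mu\,\partial_tu_h\,\phi+\iint\lambda\Big(\mathcal Q\,Du_h\cdot D\phi-\frac{\mathcal Q}2|D\phi|^2-M^2\phi^2\Big)\le\frac{\mathcal Q-1}2\iint_{\operatorname{supp}\phi}\lambda\,(|Du|^2)_h.$$

This extends to compactly supported $\phi\in L^2(I;H^1)$, with $\{\phi\ne0\}$ in place of the support. To see this, take smooth $\phi_i\to\phi$ in norm and a.e. Test with $G(\phi_i)$, where $G\in C^1$ vanishes near $0$ and $0\le G'\le1$. Since $\limsup_i1_{\operatorname{supp}G(\phi_i)}\le1_{\{\phi\neq0\}}$ a.e., we may let $i\to\infty$. Then let $G'\to1$ away from $0$.

Now take $\phi=(u_h-k)_+\psi(x)1_{(t_1,t_2)}(t)$, where $\psi$ is the radial piecewise linear cutoff between $B_r$ and $B_R$. Let $h\to0$, using $Du=0$ a.e. on $\{u=k\}$. For $v=(u-k)_+$ and Lebesgue times $t_1,t_2$ we obtain
$$\Big[\int\mu\psi v^2\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{B_R}\lambda|Dv|^2\le\int_{t_1}^{t_2}\!\!\int_{B_R}\lambda\big(\mathcal Q|D((1-\psi)v)|^2+2M^2v^2\big).$$
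This implies (1.4). The argument needs only nonnegative test functions, so it covers subsolutions. Applying it to $-u$ gives the remaining claims. ∎

**Lemma 2.** *Let $u\in DG^\pm$ and $v=(u-k)_\pm$. If $B_r\Subset B_R\Subset\Omega$ are concentric and $[a-\tau,b+\tau]\subset I$, then*
$$\int_a^b\!\!\int_{B_r}\lambda|Dv|^2\le C\int_{a-\tau}^{b+\tau}\!\!\int_{B_R}\Big(\frac\lambda{(R-r)^2}+\frac{|\mu|}\tau\Big)v^2.$$

*Proof.* Let $X$ be the integral on the right. Let $\Phi(s)$ be the integral of $\lambda|Dv|^2$ over $B_{r+s(R-r)}\times(a-s\tau,b+s\tau)$. For $0\le s<s'\le1$, use (1.4) on the two corresponding balls. Average over $t_1\in(a-s'\tau,a-s\tau)$ and $t_2\in(b+s\tau,b+s'\tau)$. This gives
$$\Phi(s)\le\gamma\big(\Phi(s')-\Phi(s)\big)+CX(s'-s)^{-2}.$$
Add $\gamma\Phi(s)$ to both sides and apply (It1). This is the usual hole-filling argument. ∎

## 3. Local boundedness

Let $B_1$ be normalised and $\delta$-positive, and choose $B_{r_*}(y_*)\subset B_1$ with $\mu(B_{r_*}(y_*))\ge\delta$. By (2.1) there is a constant $s_0>0$ such that $r_*>s_0$ and the annulus
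$$\mathcal A=B_{r_*}(y_*)\setminus B_{r_*-s_0}(y_*)$$
satisfies $w(\mathcal A)\le\delta/2$. Hence
$$\int\mu\psi\ge\frac\delta2\qquad\text{whenever }\ 1_{B_{r_*-s_0}(y_*)}\le\psi\le1_{B_{r_*}(y_*)}.\tag{3.1}$$

For such $\psi$ we have the coercivity inequality
$$\int_{B_1}\nu f^2\le\frac{16}\delta\int\mu\psi f^2+C\int_{B_1}\lambda|Df|^2.\tag{3.2}$$
Indeed, put $m=f_{B_1}$. Then $|f^2-m^2|\le\frac\delta4m^2+C(f-m)^2$, so (2.3) and (3.1) give
$$\int\mu\psi f^2\ge\frac\delta4m^2-C\int_{B_1}\lambda|Df|^2.$$
Also $\int_{B_1}\nu f^2\le4m^2+C\int_{B_1}\lambda|Df|^2$ by (2.3), and (3.2) follows.

**Lemma 3.** *Let $B_1\Subset\Omega$ be normalised, $u\in DG^+$ and $v=(u-k)_+$. Let $B\subset B_1$ be a $\delta$-signed ball of radius $\rho$. Let $P$ be an interval of length $T(B)$ whose concentric triple satisfies $3P\Subset I$. If*
$$\int_{3P}\int_B\lambda1_{\{v>0\}}\le\tfrac14\lambda(B)T(B),$$
*then*
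$$\int_P\int_B\nu v^2\le C\rho^\beta\int_{3P}\int_B\lambda|Dv|^2 .$$

*Proof.* It suffices to treat $B=B_1$ and $P=(0,1)$. Scaling back produces the factor $T(B)$ for the weight $|\mu|$ and the factor $\rho^2$ for $\lambda$, and both are at most $C\rho^\beta$. By time reversal we may assume that $B_1$ is $\delta$-positive.

Put
$$y(t)=\int_{B_1}\nu v^2,\qquad g(t)=\int_{B_1}\lambda|Dv|^2,\qquad G=\int_{-1}^2g .$$
We use (1.4) for the two balls bounding $\mathcal A$. By Chebyshev's inequality there is an admissible time $t_1\in(-1,0)$ with $g(t_1)\le4G$ and $\lambda(B_1\cap\{v(\cdot,t_1)>0\})\le\frac12$. Then $y(t_1)\le CG$ by (2.3).

Combining (1.4) with (3.2) gives
$$y(t)\le CG+Cg(t)+C\int_{t_1}^ty\qquad\text{for a.e. }t\in(t_1,1).$$
Gronwall's inequality yields $\int_{t_1}^1y\le CG$. ∎

From here to the end of Section 6 we assume (N$_S$) and distinguish two cases.

- **Case I:** $S=\Omega$, and $u$ belongs to the De Giorgi class indicated.
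- **Case II:** $S$ is arbitrary, and $u$ solves (1.1).

**Proposition 4.** *There are constants $\varepsilon_0,M_0\in(0,1]$ with the following property. Let $B_1$ be normalised, $0\in S$, $B_1\times(-1,1)\Subset\Omega\times I$ and $u\in DG^+$. In Case II assume also that $B_4\Subset\Omega$, $M\le M_0$, and $\int_{B_1}\lambda u_+^2\le1$ for a.e. $t\in(-1,1)$. Then*
$$\int_{-1}^1\int_{B_1}\nu u_+^2\le\varepsilon_0\quad\Longrightarrow\quad u\le\tfrac12\ \text{ a.e. in }(S\cap B_{1/2})\times(-\tfrac12,\tfrac12).$$

*Proof (Case II is completed in Section 5).* Let $d(x)=\operatorname{dist}(x,S)$ and $\kappa_j=2^{-j-3}$. Starting from $r_0=1$ and $k_0=0$, define
$$r_j'=r_j-\kappa_j,\qquad r_{j+1}=r_j-2\kappa_j,\qquad k_{j+1}=k_j+2\kappa_j.$$
Then $r_j\to\frac12$ and $k_j\to\frac12$. Fix $\sigma\in(0,2^{-6}]$; its value matters only in Case II. Put
$$v_j=(u-k_j)_+,\qquad f_j=(v_j-\kappa_j)_+,$$
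$$U_j=B_{r_j}\cap\{d<\sigma^j\},\qquad Y_j=\int_{-r_j}^{r_j}\int_{U_j}\nu v_j^2 .$$
It suffices to show that $Y_j\to0$. We may assume $Y_j>0$. The letter $b$ denotes constants that may depend on $\sigma$ but not on $j$.

Fix $j$ and let $\ell=\sigma^j/100$. Let $V(s)$ be the open $s$-neighbourhood of $S\cap B_{r_j'}$, so that $V(10\ell)\subset U_j$. Cover $V(4\ell)$ by balls of radius $\ell$, centred in it, whose doubles have bounded overlap. Lemma 2 gives
$$G_j:=\int_{-r_j'}^{r_j'}\int_{V(4\ell)}\lambda|Df_j|^2\le b^{j+1}Y_j.\tag{3.3}$$

We claim that, for a constant $\epsilon_1>0$,
$$X_j:=\int_{-r_{j+1}}^{r_{j+1}}\int_{S\cap V(2\ell)}\nu f_j^2\le b^{j+1}Y_j^{1+\epsilon_1}.\tag{3.4}$$
By (2.1) and (2.2), every ball $B\subset B_1$ of radius $\rho$ satisfies $\frac14\lambda(B)T(B)\ge c_1\rho^{N_1}$ and $T(B)\le C_1\rho^\beta$. Define $\rho$ by $c_1\rho^{N_1}=\kappa_j^{-2}Y_j$, and put $\epsilon_1=\beta/N_1$.

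If $\rho>\ell$ or $C_1\rho^\beta>\kappa_j/2$, then $Y_j\ge b^{-j-1}$, and (3.4) follows from $X_j\le Y_j$.

Otherwise, cover $S\cap V(2\ell)$ with bounded overlap by balls $B$ of radius $\rho$ centred in this set. These balls are $\delta$-signed. For each $B$, cover $(-r_{j+1},r_{j+1})$ by non-overlapping intervals $P$ of length $T(B)$ that meet it. The cylinders $B\times3P$ lie in $V(4\ell)\times(-r_j',r_j')$ and have bounded overlap. On each of them,
$$\iint\lambda1_{\{f_j>0\}}\le\kappa_j^{-2}Y_j\le\tfrac14\lambda(B)T(B).$$
Summing Lemma 3 over these cylinders gives $X_j\le C\rho^\beta G_j$. With (3.3), this proves (3.4).

So far both cases are covered. In Case I we have $Y_{j+1}\le X_j$, and (It2) finishes the proof. ∎

By homogeneity, in Case I,
$$\sup_{B_{1/2}\times(-1/2,1/2)}u\le C\Big(\int_{-1}^1\int_{B_1}\nu u_+^2\Big)^{1/2}.\tag{3.5}$$

## 4. Expansion of positivity

In this section $B_1$ is normalised and $\delta$-positive, $1\le R<R'\le2$, and $J_1<J_2$. The function $u\in DG^-$ is nonnegative in $B_{R'}\times J\subset\Omega\times I$ and satisfies
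$$|\{u\ge1\}\cap(B_R\times J_1)|\ge a>0.\tag{4.1}$$
Constants may also depend on $a$ and on the radii.

**Lemma 5.** *Let $R<R_2<R'$. For every $\eta>0$ there is $\varepsilon>0$, depending only on $\eta$ and the data, such that*
$$|\{u<\varepsilon\}\cap(B_{R_2}\times J_2)|\le\eta .$$

*Proof.* Let $B^*=B_{R_2}$ and let $J^*$ be the convex hull of $J_1\cup J_2$. For $i\ge0$ put
$$\tau=\delta/32,\qquad k_i=\tau^i,\qquad v_i=(1-u/k_i)_+\in[0,1].$$
Lemma 2 gives $\int_{J^*}\int_{B^*}\lambda|Dv_i|^2\le C_0$, uniformly in $i$.

*Step 1: a signed mean of $v_i^2$ cannot increase quickly.* Fix an integer $m\ge8\gamma C_0/\delta$. Divide $\mathcal A$ into $m$ concentric annuli of equal width. On one of them, the integral of $\lambda|Dv_i|^2$ over the time interval $J^*$ is at most $C_0/m$. Let $\psi_i$ be the cutoff in (1.4) for this annulus, and put
$$E_i(t)=\int\mu\psi_iv_i^2\,dx\Big/\int\mu\psi_i\,dx .$$
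By (1.4) and (3.1), for $t_1<t_2$ in $J^*$,
$$E_i(t_2)\le E_i(t_1)+\tfrac14+C_2(t_2-t_1),\qquad C_2=\frac{2\gamma m^2}{\delta s_0^2}.\tag{4.2}$$
Here and below we discard a null set of times.

*Step 2: high and low times.* Let $\eta'>0$ be small. Call $t\in J^*$

- *high* if $|B^*\cap\{u(\cdot,t)<k_i\}|\le\eta'$;
- *low* if $|B^*\cap\{u(\cdot,t)>k_{i+1}\}|\le\eta'$.

By (2.1) we may assume that subsets of $B_1$ of measure at most $\eta'$ have $w$-measure at most $\delta/16$. At high times, $|E_i|\le\frac18$. At low times,
$$|E_i-1|\le\frac2\delta\Big(2\tau+\frac\delta{16}\Big)=\frac14.$$
Put $h=1/(4C_2)$. By (4.2),
$$\text{if $t$ is high, then no time in $(t,t+h)\cap J^*$ is low.}\tag{4.3}$$

*Step 3: for some $i$, most times are high or low.* Let $Z_i\subset J^*$ be the set of times that are neither. Let $D_i=\{k_{i+1}<u<k_i\}\cap(B^*\times J^*)$, with time slices $D_i(t)$.

Take $t\in Z_i$. Either $|D_i(t)|\ge\eta'/2$, or the function $\min(v_i,1-\tau)$ takes each of the values $0$ and $1-\tau$ on a subset of $B^*$ of measure at least $\eta'/2$. In the second case apply the unweighted $L^1$ Poincaré inequality to this function. In both cases,
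$$\int_{D_i(t)}(1+|Dv_i|)\,dx\ge c\eta'.$$
Integrating in time and using Cauchy–Schwarz,
$$c\eta'|Z_i|\le C\Big(\iint_{D_i}\lambda^{-1}\Big)^{1/2}.$$
The sets $D_i$ are disjoint, and $\int_{B^*}\lambda^{-1}\le C$ because $\lambda\in A_2$. Hence for every $i_0\ge1$ there is $i\le i_0$ with $|Z_i|\le C/(\eta'\sqrt{i_0})$.

*Step 4: conclusion.* Choose $\eta'$ so that also $\eta'|J_1|\le a/2$ and $\eta'|J_2|\le\eta/2$. Then choose $i_0$ so large that the index from Step 3 satisfies
$$|Z_i|<\min\Big\{\frac h2,\ \frac a{2|B_2|},\ \frac\eta{2|B_2|}\Big\}.$$

By (4.1), the times in $J_1$ that are not low have measure at least $a/(2|B_2|)$. So $J_1$ contains a high time.

If $t$ is high and $t+h\in J^*$, then $(t+h/2,t+h)$ contains another high time, by (4.3) and $|Z_i|<h/2$. Repeating this shows that no time in $J_2$ is low. Therefore
$$|\{u<k_i\}\cap(B^*\times J_2)|\le\eta'|J_2|+|Z_i||B_2|\le\eta .$$
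Take $\varepsilon=k_{i_0}$. ∎

**Proposition 6.** *In Cases I and II, (4.1) implies $u\ge c>0$ a.e. in $B_R\times J_2$.*

*Proof (Case II is completed in Section 5).* Fix $R<R_1<R_2<R'$. Choose a compact interval $J_2'\subset J$ with $J_1<J_2'$ that contains $J_2$ in its interior. By (2.2) there is a constant $\theta>0$ such that
$$B_{4\theta}(x)\Subset B_{R_2},\qquad Q_\theta(z)\subset B_{R_2}\times J_2'\qquad\text{for all }z=(x,t)\in B_{R_1}\times J_2 .$$
In Case II we also require $M\theta\le M_0$.

Apply Lemma 5 with $J_2'$ in place of $J_2$. For $x\in S\cap B_{R_1}$, normalise $B_\theta(x)$ and consider $1-u/\varepsilon$ on $Q_\theta(z)$. Its positive part is at most $1_{\{u<\varepsilon\}}$. By (2.1), (2.2) and Jensen's inequality, the integral in Proposition 4 is at most $C(\theta)\eta^{1/N}$. Choose $\eta$ so that this is at most $\varepsilon_0$. Proposition 4 then gives
$$u\ge\varepsilon/2\quad\text{a.e. in }(S\cap B_{R_1})\times J_2.\tag{4.4}$$
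In Case I this is the claim. ∎

## 5. Elliptic regions

This section completes Propositions 4 and 6 in Case II. It is not needed for Theorems A and B.

Call a function $p(x)$ *subelliptic* if, regarded as independent of time, it belongs to $DG^+$. The term with $\mu$ in (1.4) then vanishes, so we may take $\mu=w=\lambda$. This choice satisfies (N) with $\delta=1$. By (2.1) it also satisfies (W), with $q$ close to $2$. Case I therefore gives two familiar estimates for subelliptic $p$.

- **(E1)** $\sup_{\frac12B}p\le C\big(\lambda(B)^{-1}\int_B\lambda p_+^2\big)^{1/2}$.
- **(E2)** Let $1<\Lambda\le2$. If $p\le1$ in $\Lambda B$ and $|\{p\le0\}\cap B|\ge a|B|$, then $p\le1-c(a,\Lambda)$ in $B$.

Every $\delta$-signed ball satisfies $w(S\cap B)\ge\delta w(B)$. By (2.1),
$$|S\cap B|\ge c|B|.\tag{5.1}$$

For a.e. $t$, a solution $u(\cdot,t)$ satisfies in $\Omega\setminus S$ a linear equation
$$\mathcal Lu:=-\operatorname{div}(\mathbf aDu)+\mathbf b\cdot Du=0,$$
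with $\mathbf a\xi\cdot\xi\ge\lambda|\xi|^2$, $|\mathbf a|\le3L\lambda$ and $|\mathbf b|\le M\lambda$. Indeed, where $e=Du\neq0$, write $A=se+e'$ with $e'\perp e$, and take
$$\mathbf a=s\,\mathrm{Id}+\frac{e'\otimes e-e\otimes e'}{|e|^2},\qquad\mathbf b=-\frac{Fe}{|e|^2}.$$
Where $Du=0$, take $\mathbf a=\lambda\,\mathrm{Id}$ and $\mathbf b=0$.

**Lemma 7.** *There are constants $M_0,\epsilon_2\in(0,1)$ with the following property. Let $B_1$ be normalised, $0\in S$, $B_4\Subset\Omega$ and $M\le M_0$. For every nonnegative $g\in H_0^1(B_1)$ there is $h\ge0$ with $h-g\in H_0^1(B_1\setminus S)$ and $\mathcal Lh=0$ in $B_1\setminus S$. It satisfies*
$$\int_{B_1}\lambda h^2\le Cs^{2\epsilon_2}\Big(\int_{B_1}\lambda|Dg|^2+s^{-2}\int_{S\cap B_1}\lambda g^2\Big)\qquad(0<s\le1).$$

*Proof.* For small $M_0$, the form of $\mathcal L$ is coercive by (2.3). The Lax–Milgram theorem gives $h$, with $\int\lambda|Dh|^2\le C\int\lambda|Dg|^2$. Testing with $h_-$ shows that $h\ge0$.

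We next prove a Hardy inequality by the maximal function method of [H]. Let $f\in H_0^1(B_1)$, extended by zero. For $x\in B_1$ we have $d(x)<1$. The ball $B^x$ with centre $x$ and radius $2(d(x)+s)$ contains a ball of half that radius which is centred in $S$ and lies in $B_4$. Thus $|S\cap B^x|\ge c|B^x|$ by (5.1).

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a.e. $x$, both $|f(x)-f_{B^x}|$ and the mean of $|f-f_{B^x}|$ over $B^x$ are at most $C(d(x)+s)\mathcal M(|Df|)(x)$. Comparing $f_{B^x}$ with the mean of $f$ over $S\cap B^x$ gives
$$\frac{|f|}{d+s}\le C\mathcal M(|Df|)+\frac Cs\mathcal M(f1_S)\quad\text{a.e. in }B_1 .$$
Since $\mathcal M$ is bounded on $L^2(\lambda)$ [GR],
$$\int_{B_1}\frac{\lambda f^2}{(d+s)^2}\le C\int\lambda|Df|^2+\frac C{s^2}\int_S\lambda f^2.\tag{5.2}$$
If $f=0$ a.e. on $S$, we may let $s\to0$.

Put $\zeta=\min\{d^{\epsilon_2},s^{\epsilon_2-1}d\}$ and
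$$W=\int_{B_1\setminus S}\lambda h^2\zeta^2d^{-2}<\infty.$$
The function $h\zeta^2$ belongs to $H_0^1(B_1\setminus S)$. Apply (5.2), in its limiting form, to $h\zeta$, and then test $\mathcal Lh=0$ with $h\zeta^2$. This gives
$$\begin{aligned}W&\le C\int\lambda|D(h\zeta)|^2\le C\int\lambda h^2\big(|D\zeta|^2+M^2\zeta^2\big)\\&\le C(\epsilon_2^2+M_0^2)W+Cs^{2\epsilon_2-2}\int_{\{d<s\}}\lambda h^2 .\end{aligned}$$
Choose $\epsilon_2$ and $M_0$ small enough to absorb the term with $W$. Since $\zeta/d\ge1$ on $B_1\cap\{d\ge s\}$, we obtain
$$\int_{B_1}\lambda h^2\le Cs^{2\epsilon_2-2}\int_{\{d<s\}}\lambda h^2\le Cs^{2\epsilon_2}\int_{B_1}\frac{\lambda h^2}{(d+s)^2}.$$
Finally apply (5.2) to $h$, which equals $g$ a.e. on $S$. ∎

**End of the proof of Proposition 4.** Keep the notation of that proof. Let $\chi$ be a Lipschitz cutoff with $1_{V(\ell)}\le\chi\le1_{V(2\ell)}$ and $|D\chi|\le1/\ell$. For a.e. fixed $t\in(-r_{j+1},r_{j+1})$, let $h$ be given by Lemma 7 with $g=\chi f_j(\cdot,t)$. Put
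$$p=(f_j-h)_+=(u-k_j-\kappa_j-h)_+,\qquad\text{so that }0\le p\le u_+ .$$

Let $\psi\ge0$ be Lipschitz with compact support in $B_{r_j'}$. Then
$$(f_j-h)\psi=(g-h)\psi+f_j(1-\chi)\psi\in H_0^1(B_1\setminus S),$$
because $(1-\chi)\psi$ vanishes near $S$. Consequently $p=0$ a.e. on $S\cap B_{r_j'}$. Moreover, for $k\ge0$ the function $(p-k)_+\psi$ is an admissible test function for $\mathcal L(u-h)=0$.

This test gives the time-independent form of (1.4) for $p$ at all levels $k\ge0$. Negative levels follow from the level $k=0$. Thus $p$ is subelliptic in $B_{r_j'}$, with a constant depending only on $L$.

Let $x\in U_{j+1}$, and choose $y\in S$ with $|x-y|<\sigma^{j+1}\le\kappa_j/8$. Then $B_{\kappa_j/2}(y)\Subset B_{r_j'}$. By (E1), (2.1) and $\int_{B_1}\lambda u_+^2\le1$, we have $p\le C^{j+1}$ in $B_{\kappa_j/4}(y)$.

By (5.1) and (E2), the supremum of $p$ over balls centred at $y$ drops by a fixed factor each time the radius is halved. Hence
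$$p\le(C\sigma^{\alpha_0})^{j+1}\quad\text{a.e. in }U_{j+1},$$
with $C$ and $\alpha_0>0$ independent of $\sigma$ and $j$.

Now fix $\sigma$ so that $C\sigma^{\alpha_0}\le\frac18$. In $U_{j+1}$ we then have $p\le\kappa_j$, and therefore $v_{j+1}=(f_j-\kappa_j)_+\le h$. Off $S$ we have $\nu=\lambda$. Using Lemma 7 at each time and integrating,
$$Y_{j+1}\le X_j+Cs^{2\epsilon_2}\big(G_j+\ell^{-2}Y_j+s^{-2}X_j\big).$$
Take $s^2=Y_j^{\epsilon_1}\le1$. By (3.3) and (3.4), $Y_{j+1}\le b^{j+1}Y_j^{1+\epsilon_1\epsilon_2}$, and (It2) applies. ∎

**End of the proof of Proposition 6.** Now (4.4) holds in Case II as well. Put $p=(1-2u/\varepsilon)_+$ on $B_{R_1}\times J_2$. This function vanishes a.e. on $S$, so the term with $\mu$ drops out of (1.4) for $(p-k)_+$ when $k\ge0$.

Differentiate (1.4) in time, first for a countable dense family of levels and balls. It follows that $p(\cdot,t)$ is subelliptic in $B_{R_1}$ for a.e. $t\in J_2$. By (5.1) applied to $B_1$, and by (E2), we get $p\le1-c$ in $B_R\times J_2$. Thus $u\ge c\varepsilon/2$ there. ∎

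## 6. Proof of Theorems A and C

**Step 1: local boundedness.** In Case I, apply (3.5) to $\pm u$.

In Case II, suppose $u\in L^\infty_{\rm loc}(I;L^2_{\rm loc}(\Omega,\lambda))$. Apply Proposition 4 to $\pm u/H$, with $H$ large, on small cylinders centred in $S\times I$. This bounds $|u|$ by $H$ on $S\times I$, locally. As at the end of Section 5, the slices of $(\pm u-H)_+$ are then subelliptic, and (E1) bounds them.

**Step 2: decay of oscillation.** Let $z=(x,t)\in S\times I$, and let $u$ be bounded on $Q_r(z)\Subset\Omega\times I$. Normalise $B_{r/2}(x)$ and translate $t$ to $0$. After time reversal if necessary, this ball is $\delta$-positive. By (2.2), $Q_r(z)$ contains $B_2\times(-4c_0,4c_0)$ for a constant $c_0>0$.

Take $J_1=[-3c_0,-2c_0]$ and $J_2=[-c_0,c_0]$. One of the functions $u-\inf_{Q_r(z)}u$ and $\sup_{Q_r(z)}u-u$ is at least $\frac12\operatorname{osc}_{Q_r(z)}u$ on half of $B_1\times J_1$. By Proposition 6,
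$$\operatorname*{osc}_{B_1\times J_2}u\le(1-c)\operatorname*{osc}_{Q_r(z)}u .$$
By (2.2) there is a constant $\theta>0$ such that this smaller cylinder contains $Q_\rho(z)$ for all $\rho\le\theta r$. Iteration proves (1.7) in both cases. In particular, $u$ has an essential limit $u(z)$ at $z$.

Together with (3.5), this gives (1.5). Locally, $Q_\rho(z)$ contains a Euclidean ball about $z$ of radius $c\rho^N$, so $u$ is locally Hölder continuous in Case I. Part (1) of both theorems is proved.

For the remaining steps, let $B=B_1$ be normalised and $\delta$-positive, let $J_1<J_2$, and let $u\ge0$ in $B_2\times J$. Put
$$m=\inf_{B_1\times J_2}u.$$
Let $J^s$ be the closed $s\tau_0$-neighbourhood of $J_1$. Here $\tau_0>0$ is fixed so that $J^2\subset J$ and $J^2<J_2$.

**Step 3: positivity spreads at a polynomial cost.** We claim that there are constants $\rho_0,N_2>0$ such that, for $z=(x,t)\in(S\cap B_{3/2})\times J^1$ and $\rho\le\rho_0$,
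$$m\ge c\,\rho^{N_2}\inf_{Q_\rho(z)}u.\tag{6.1}$$

By (2.2), $T(B_\rho(x))\le C_3T(B_{2\rho}(x))$, and $Q_\rho(z)$ has measure comparable to that of $Q_{2\rho}(z)$. Apply Proposition 6, or its time reversal, to the $\delta$-signed ball $B_{2\rho}(x)$. Use the normalised time intervals $[-C_3,C_3]$ and $\pm[C_3+1,C_3+3]$ inside $(-C_3-4,C_3+4)$. We obtain
$$\inf_{Q_{2\rho}(x,t')}u\ge c_2\inf_{Q_\rho(x,t)}u,\qquad t'=t\pm(C_3+2)\,T(B_{2\rho}(x)).$$

Repeat this until the radius lies in $(\rho_0/2,\rho_0]$. At most $\log_2(1/\rho)$ steps are needed. The direction of the time shift may change from step to step. However, by (2.2) the absolute values of the shifts add up to at most $C\rho_0^\beta$. So, for a small constant $\rho_0$, all cylinders used lie in $B_{7/4}\times J^2$.

The last cylinder has measure bounded below. One more application of Proposition 6, with $R=7/4$, $R'=2$ and the intervals $J^2<J_2$, proves (6.1).

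**Step 4: an interpolation inequality.** Let $z$ be as in Step 3 and $r\le\rho_0$. Suppose that $H=\sup_{Q_r(z)}u<\infty$ and $u(z)>0$. By (1.7), $u\ge u(z)/2$ on $Q_\rho(z)$ for $\rho=cr(u(z)/H)^{1/\alpha}$. Inserting this in (6.1) gives
$$u(z)\le\big(Cr^{-N_2}m\big)^{\vartheta}H^{1-\vartheta},\qquad\vartheta=\frac\alpha{\alpha+N_2}.\tag{6.2}$$
This is trivially true if $u(z)=0$. Taking $r=\rho_0$ proves (1.9).

**Step 5: absorption.** Let $B'\subset B_1$ with $2B'\subset S$. For $s\in[0,1]$, let $\Phi(s)$ be the supremum of $u$ over $(1+\frac s2)B'\times J^s$. Condition (N) holds in $2B'$, so $\Phi(1)<\infty$ by (3.5).

Let $s<s'$ and $r=c(s'-s)^{1/\beta}$. If $z$ lies in the cylinder defining $\Phi(s)$, then by (2.2) $Q_r(z)$ lies in the cylinder defining $\Phi(s')$. By (6.2) and Young's inequality,
$$\Phi(s)\le\tfrac12\Phi(s')+C(s'-s)^{-N_2/\beta}m .$$
Now (It1) gives $\Phi(0)\le Cm$, which is (1.8).

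In Case I we may take $B'=B$, and this proves Theorem A(2)(a). Case (b) of both theorems follows by time reversal.

For (c), choose a compact interval $J_3\subset J$ with $J_1<J_3$ and $J_2<J_3$. By (a) and (b),
$$\sup_{B\times\hat J_1}u\le C\inf_{B\times\hat J_3}u\le C\sup_{B\times\hat J_3}u\le C'\inf_{B\times\hat J_2}u .$$
This completes the proof of Theorems A and C. ∎

## 7. Proof of Theorem B

Constants in this section do not depend on $\delta$. Let $B_1\Subset\Omega$ be normalised and not $\delta$-positive. We first show that, for some $\epsilon>0$,
$$\int\mu f^2\le C_4\,\delta^\epsilon\int\lambda|Df|^2\qquad\text{for all }f\in H_0^1(B_{3/4}).\tag{7.1}$$

Extend $f$ by zero. Let $\rho\le\frac18$, $y\in B_{7/8}$, $B'=B_\rho(y)$ and $m=f_{B'}$. Then $\mu(B')<\delta$. By (2.2), (2.3) and the $A_2$ condition,
$$m^2\le C\rho^{-2n}\int\lambda|Df|^2,\qquad\int_{B'}w|f-m|^2\le C\rho^\beta\int_{B'}\lambda|Df|^2 .$$
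Since $|f^2-m^2|\le2|f||f-m|+|f-m|^2$, it follows that
$$\int_{B'}\mu f^2\le C\delta\rho^{-2n}\int\lambda|Df|^2+C\rho^{\beta/2}\int_{B'}\big(wf^2+\lambda|Df|^2\big).$$
Integrate over $y\in B_{7/8}$, divide by $|B_\rho|$, and use (2.3). This gives
$$\int\mu f^2\le C\big(\delta\rho^{-3n}+\rho^{\beta/2}\big)\int\lambda|Df|^2 .$$
The choice $\rho=\frac18\delta^{1/(6n)}$ proves (7.1).

**Proof of (1).** Put $\kappa=\delta^{-\epsilon}/(2C_4)$. By (7.1), the form $\int(\lambda|Df|^2-\kappa\mu f^2)$ is coercive on $H_0^1(B_{3/4})$. Hence there is $\phi\in1+H_0^1(B_{3/4})$ with
$$-\operatorname{div}(\lambda D\phi)=\kappa\mu\phi .$$
Testing with $\phi_-$ gives $\phi\ge0$. Also $\phi\not\equiv0$, because $1\notin H_0^1(B_{3/4})$. The function $e^{-\kappa t}\phi$ solves (1.2).

It remains to bound $\phi$. The functions $U_\pm=e^{\pm\kappa t}\phi$ satisfy
$$w\,\partial_tU_\pm-\operatorname{div}(\lambda DU_\pm)=\kappa(\mu\pm w)U_\pm .$$
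So $U_-$ is a subsolution and $U_+$ is a supersolution of the equation with coefficient $w$, for which (N) holds. By Lemma 1, (3.5) and Proposition 6, $\phi$ lies between two positive constants on $B_{1/2}$.

**Proof of (2).** Theorem A shows that (i) implies (ii) and (iii).

Suppose that (i) fails. Then for every $\delta$ some ball compactly contained in $\Omega$ is not $\delta$-signed. Normalise it to be $B_1$.

Take $B=B_{1/4}$, so that $T(B)\ge c$. Part (1) and its time reversal show that both inequalities in (ii) require $C\ge\exp(c\delta^{-\epsilon})$. Since $\delta$ is arbitrary, (ii) fails.

For (iii), note that (7.1) now holds for both $\mu$ and $-\mu$. Polarising, with one factor a cutoff equal to $1$ on $B_{1/2}$, gives
$$\Big|\int\mu f\Big|\le C\delta^\epsilon\Big(\int\lambda|Df|^2\Big)^{1/2}\qquad\text{for }f\in H_0^1(B_{1/2}).$$
Given $\kappa>0$, the Lax–Milgram theorem provides a complex-valued $g\in H_0^1(B_{1/2})$ with
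$$\operatorname{div}(\lambda Dg)=i\kappa\mu(1+g).$$
Testing with $\bar g$ and taking real parts yields $(\int\lambda|Dg|^2)^{1/2}\le C\kappa\delta^\epsilon$. The function $u=\operatorname{Re}\big(e^{i\kappa t}(1+g)\big)$ solves (1.2) in $B_{1/2}\times\mathbb R$.

Assume (iii), and apply it with $z=0$ and $r=\frac14$. By (2.3) there is a fixed $\rho>0$ such that $\operatorname{osc}_{Q_\rho(0)}u\le1$ whenever $\kappa\delta^\epsilon\le1$.

By (2.2) we can fix $\kappa$, independently of $\delta$, with $\kappa T(B_\rho)>\pi$. For small $\delta$ we then have $|g_{B_\rho}|\le\frac14$. The mean of $u(\cdot,t)$ over $B_\rho$ therefore oscillates by at least $\frac32$ on $|t|<T(B_\rho)$. This is a contradiction, so (iii) fails. ∎

## 8. Two counterexamples to (1.3)

In both examples $n=1$ and $\lambda=w=1$, and the hypotheses of [P1] hold. Adding dummy variables gives examples in every dimension.

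**A thin forward layer.** Let $\mu=1$ for $|x|<\varepsilon$ and $\mu=-1$ for $|x|>\varepsilon$. For balls centred in $\overline{\Omega_\pm}$, the doubling constants of $\mu_\pm$ are at most $4$, for every $\varepsilon$. Put $k=\pi/(4\varepsilon)$ and
$$u(x,t)=e^{-k^2t}\begin{cases}\cos kx,&|x|\le\varepsilon,\\ 2^{-1/2}e^{-k(|x|-\varepsilon)},&|x|>\varepsilon.\end{cases}$$
This is a positive $C^1$ solution of $\mu u_t=u_{xx}$. But $u(0,0)/u(0,1)=e^{k^2}\to\infty$ as $\varepsilon\to0$. So the doubling conditions do not control the constant in (1.3).

**A flat elliptic–parabolic interface.** Let $\mu=1_{\{x<0\}}$. Then (N$_S$) holds with $S=(-\infty,0]$. Take $0\le\varphi\in C_c^\infty(0,\varepsilon)$ with $\int\varphi=1$, and define
$$u(x,t)=\begin{cases}\displaystyle\int_{-\infty}^t\frac{e^{-x^2/(4(t-s))}}{\sqrt{\pi(t-s)}}\,\varphi(s)\,ds,&x\le0,\\[3mm] u(0,t)+x\varphi(t),&x>0.\end{cases}$$
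For $x<0$ this solves the heat equation with $u_x(0^-,t)=\varphi(t)$. Hence $u$ is a nonnegative, locally Lipschitz solution of $\mu u_t=u_{xx}$ on $\mathbb R^2$. It satisfies
$$u(0,\varepsilon)\ge(\pi\varepsilon)^{-1/2},\qquad u(x,t)\le\big(\pi(t-\varepsilon)\big)^{-1/2}\quad\text{for all $x$ and all }t>\varepsilon .$$

Letting $\varepsilon\to0$ shows that (1.3) fails for this fixed $\mu$, at a fixed radius, with any constant independent of $u$. The same applies to the inequality on the parabolic side displayed in the introduction of [P3]. The example also shows that $B'$ cannot be replaced by $B\cap S$ in (1.8), and that $\vartheta=1$ is impossible in (1.9).

One step that fails in [P1] is the last lemma of its Section 2. It asserts that a nonincreasing sequence with small $y_0$ tends to zero if $y_{h+1}\le cb^h(y_h+\epsilon_h)y_h^\alpha$ and $\epsilon_h\to0$. Every constant sequence $y_h=y>0$ satisfies this inequality, with $\epsilon_h=y^{1-\alpha}c^{-1}b^{-h}$. No result of [P1] is used in the present paper.

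## References

[ChS] G. Chen, M. Safonov, *On second order elliptic and parabolic equations of mixed type*, arXiv:1401.0351.

[CS] F. Chiarenza, R. Serapioni, *A Harnack inequality for degenerate parabolic equations*, Comm. Partial Differential Equations 9 (1984), 719–749.

[CW] S. Chanillo, R. L. Wheeden, *Weighted Poincaré and Sobolev inequalities and estimates for weighted Peano maximal functions*, Amer. J. Math. 107 (1985), 1191–1226.

[D] E. DiBenedetto, *Harnack estimates in certain function classes*, Atti Sem. Mat. Fis. Univ. Modena 37 (1989), 173–182.

[FKS] E. Fabes, C. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982), 77–116.

[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[GIMV] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, arXiv:1607.08068.

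[GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[GV] U. Gianazza, V. Vespri, *Parabolic De Giorgi classes of order $p$ and the Harnack inequality*, Calc. Var. Partial Differential Equations 26 (2006), 379–399.

[GW] C. E. Gutiérrez, R. L. Wheeden, *Harnack's inequality for degenerate parabolic equations*, Comm. Partial Differential Equations 16 (1991), 745–770.

[H] P. Hajłasz, *Pointwise Hardy inequalities*, Proc. Amer. Math. Soc. 127 (1999), 417–423.

[HZ] F. Hamel, A. Zlatoš, *The Harnack inequality for a class of degenerate elliptic operators*, arXiv:1112.3200.

[M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.

[MS] M. Masson, J. Siljander, *Hölder regularity for parabolic De Giorgi classes in metric measure spaces*, Manuscripta Math. 142 (2013), 187–214.

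[P1] F. Paronetto, *A Harnack's inequality for mixed type evolution equations*, arXiv:1508.07836. Statements and numbering refer to this version.

[P2] F. Paronetto, *Local boundedness for forward-backward parabolic De Giorgi classes without assuming higher regularity*, Differential Integral Equations 35 (2022), 151–172.

[P3] F. Paronetto, *A Harnack inequality for solutions of elliptic-parabolic equations*, arXiv:2303.15357.

[Wi] W. Wieser, *Parabolic $Q$-minima and minimal solutions to variational flow*, Manuscripta Math. 59 (1987), 63–107.

[Z] Y. Zhu, *Velocity averaging and Hölder regularity for kinetic Fokker–Planck equations with general transport operators and rough coefficients*, arXiv:2010.03867.
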